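\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=\normalfont(\roman*)}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

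\title{The $K$-theory class of a tropical ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We attach to every tropical ideal a class in the $K$-theory of toric varieties, which computes its Hilbert function on all sufficiently large lattice polytopes. The classes of the initial ideals put $K$-balanced weights on the tropical variety and satisfy a degeneration formula. We also show that the scheme-theoretic tropicalisation of a subscheme of a torus determines its $K$-tropicalisation, as Kennedy-Hunt and Ranganathan suggested. The proofs rest on a toric flattening theorem for translation-invariant matroids.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{GG}, Jeffrey and Noah Giansiracusa refined tropicalisation so that it sees scheme structure. For a closed subscheme $Z$ of a torus with character lattice $M$, their construction amounts to a translation-invariant valuated matroid on $M$, recording the linear relations among characters restricted to $Z$. Maclagan and Rinc\'on \cite{MR1} called such objects \emph{tropical ideals}. Not all of them come from schemes. Nevertheless, a tropical ideal has a Hilbert polynomial, and the top-dimensional part of its variety is balanced, so that it has a Chow class \cite{MR2}.

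A second refinement, the \emph{$K$-tropicalisation}, was introduced by Kennedy-Hunt and Ranganathan \cite{KHR} to prove that logarithmic Quot spaces are bounded. It records the fans $\Sigma$ for which the closure $\overline Z\subset X_\Sigma$ is \emph{algebraically transverse}, i.e., flat over the Artin fan, together with the Euler characteristics of the closed strata $\overline Z\cap V(\sigma)$. In their introduction they suggest that the first refinement should recover the second, and leave the question open. Some care is needed, since the tropical ideal does not determine the graded Betti numbers \cite{Laikin}.

We answer this question affirmatively for arbitrary subschemes of a torus. We also show that the $K$-tropicalisation exists for every tropical ideal. To state the result, let $K_\infty(M)$ be the colimit of the groups $K(X_\Sigma)$ over smooth projective fans. For a tropical ideal $I$ and a polytope $P$, let $r_I(P)$ be the rank of $P\cap M$ in the matroid of $I$.

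\begin{theorem*}
Let $I$ be a tropical ideal on $M$.
\begin{enumerate}
\item There is a unique class $[I]\in K_\infty(M)$ such that, for some lattice polytope $P_0$ and every lattice polytope $Q$,
\[ r_I(P_0+Q)=\chi\big([I]\cdot\cO(P_0+Q)\big). \]
\item The function $\kappa_I(w):=\chi([\ini_wI])$ is $K$-balanced. It vanishes outside the variety of $I$ and equals the Maclagan--Rinc\'on multiplicity on the maximal cells.
\item For any lattice polytope $Q$ and any sufficiently fine polyhedral decomposition of $\operatorname{Hom}(M,\R)$,
\[ \chi\big([I]\cdot\cO(Q)\big)=\sum_{\gamma\ \mathrm{bounded}}(-1)^{\dim\gamma}\chi\big([\ini_\gamma I]\cdot\cO(Q^\gamma)\big), \]
where $Q^\gamma$ is the face of $Q$ selected by the cell $\gamma$. In particular, $\kappa_I$ determines $[I]$.
\end{enumerate}
Suppose $I$ is the tropical ideal of a closed subscheme $Z$ of the torus over a trivially valued field, and let $\Sigma$ be a complete fan.
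\begin{enumerate}[resume]
\item $\overline Z\subset X_\Sigma$ is algebraically transverse if and only if, for each $\sigma\in\Sigma$, any two subsets of $M$ stable under $\sigma^\vee$ form a modular pair in the matroid of $I$.
\item In that case, $\chi(\cO_{\overline Z\cap V(\sigma)})=\kappa_I(w)$ for $w$ in the relative interior of $\sigma$. If $\Sigma$ is also smooth and projective, then $[I]=[\cO_{\overline Z}]$.
\end{enumerate}
\end{theorem*}

Parts (iv) and (v) answer the question of \cite{KHR}; for valued fields see Remark~\ref{valued}. Most of the work goes into (i)--(iii). For a subscheme one would deduce these from Tevelev's flattening theorem \cite{Tevelev}, locally free resolutions and Serre vanishing. A general tropical ideal comes with no sheaf to resolve, and our arguments use only its matroids.

Eventual polynomiality of $r_I$ was known on dilates of the standard simplex \cite{MR1} and, by a theorem of Fornasiero and Kaplan \cite{FK}, on products of simplices. In (i), a single $P_0$ serves for all $Q$, whatever their normal fans; this makes $[I]$ compatible with toric blowups. Part (ii) extends the balancing theorem of \cite{MR2} from Chow groups to $K$-theory, with weights on cells of every dimension. For zero-dimensional $I$, (iii) is the theorem of \cite[\S5]{MR2} that the degree is the sum of the multiplicities.

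The condition in (iv) is a matroidal form of flatness over a monoid, or \emph{t-flatness}. That notion, and the toric flattening theorem for modules, are due to Gabber; see \cite[\S6]{GR} and \cite{Lodh}. We use results of \cite{Lodh} to compare it with algebraic transversality. Two further ideas are borrowed. The use of Dickson's lemma for rank increments follows \cite{FK}, and the use of the compact space of orders follows Sikora's construction of universal Gr\"obner bases \cite{Sikora}.

\subsection*{Overview}
In \S\ref{ranksection}, we define t-flatness for translation-invariant rank functions and prove the flattening theorem (Theorem~\ref{flattening}). In \S\ref{classsection}, we express the rank of any large convex set as a signed count of lattice points (Theorem~\ref{convex}), which gives (i). In \S\ref{tropicalsection}, we prove (ii) (Theorem~\ref{balanced}), then (iv) and (v) (Theorem~\ref{comparison}), and finally (iii) (Theorem~\ref{degeneration}).

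\subsection{Conventions and notation}\label{conventions}
$M$ is a lattice of rank $n$ with dual $N$. Cones in $N_\R$ are rational and strongly convex, and fans are complete. For a cone $\sigma$, we write $\sigma^\vee\subset M$ for the dual monoid, $M_\sigma$ for its group of units, and
\[ \fp_\sigma:=\sigma^\vee\setminus M_\sigma,\qquad \fq_\sigma:=M\setminus(-\sigma^\vee). \]
The relative interior of a polyhedron $\gamma$ is denoted $\gamma^\circ$. For $w\in\sigma^\circ$ we have the following inclusions of subsets of $M$:
\begin{equation}\label{sandwich}
\fp_\sigma\subset\{w>0\}\subset\{w\geq0\}\setminus M_\sigma\subset\fq_\sigma.
\end{equation}
A set $J\subset M$ is \emph{$\sigma$-stable} if $J+\sigma^\vee\subset J$. The sets $\fp_\sigma$ and $\fq_\sigma$ are examples. An \emph{order} on $M$ is a total order compatible with addition.

For bounded $Y\subset M_\R$ we put $\#Y:=|Y\cap M|$. For a polytope $Q$, the minimum of $w\in N_\R$ on $Q$ is denoted $h_Q(w)$, and the face where it is attained $Q^w$.

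Toric varieties are taken over a field $\Bbbk$, whose choice does not affect the groups below. We use \cite{CLS} for standard facts about them. Let $\Sigma$ be a smooth projective fan with primitive ray generators $\rho_1,\dots,\rho_m$. For $a\in\Z^m$, let $D_a$ be the corresponding invariant divisor. A lattice polytope $Q$ with $h_Q$ linear on the cones of $\Sigma$ defines a line bundle $\cO(Q)$, and $\chi(\cO(Q))=\#Q$.

The group $K(X_\Sigma)$ is free abelian. It is spanned by the classes $[\cO_{V(\sigma)}]$, hence by line bundles, and the pairing $\chi(\xi\cdot\xi')$ on it is nondegenerate (cf.\ \cite{Morelli,AP}). Thus $\xi$ is determined by the numbers $\chi(\xi|_{V(\sigma)})$. Moreover, $\chi(\xi\cdot\cO(D_a))$ is a polynomial in $a$. So, for $D_h$ ample, $\xi$ is also determined by the numbers
\begin{equation}\label{determined}
\chi\big(\xi\cdot\cO(D_{kh+a})\big)\qquad(a\in\Z^m,\ k\text{ large depending on }a).
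\end{equation}
Pullback to a refinement preserves $\chi$, so $\chi$ is defined on $K_\infty(M)$.

\section{Rank functions}\label{ranksection}

\subsection{Definition and basic properties}
\begin{definition}
A \emph{rank function} on $M$ is a map $r$ from finite subsets of $M$ to $\N$ that is increasing, translation-invariant, zero on $\emptyset$, and submodular:
\[ r(A\cup B)+r(A\cap B)\leq r(A)+r(B). \]
For $A$ finite and $B\subset M$ arbitrary, $r(A\mid B)$ is the minimum of $r(A\cup B_0)-r(B_0)$ over finite $B_0\subset B$. For bounded $Y\subset M_\R$ we write $r(Y):=r(Y\cap M)$.
\end{definition}

\begin{example}\label{examples}
Let $Z\subset\Spec\Bbbk[M]$ be a closed subscheme, and let $\langle A\rangle\subset\cO(Z)$ be the span of the characters in $A$. Then $r_Z(A):=\dim\langle A\rangle$ is a rank function, and $r_Z(A\mid B)$ is the dimension of the image of $\langle A\rangle$ in $\cO(Z)/\langle B\rangle$.

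For an example of a different kind, let $M$ act on a field extension $L/\Bbbk$ and fix a finite subset of $L$. The transcendence degree of its translates by $A$ is a rank function of $A$.
\end{example}

\begin{lemma}\label{basic}
Let $A,A'\subset M$ be finite and $B\subset B'\subset M$.
\begin{enumerate}
\item $r(A\mid B)\geq r(A\mid B')$, and $r(A\mid B)=r(A\mid B_0)$ for all sufficiently large finite $B_0\subset B$.
\item \textup{(Chain rule.)} $r(A\cup A'\mid B)=r(A'\mid B)+r(A\mid A'\cup B)$.
\item If $r(A\mid B)=r(A\mid B')$ and $A'\subset A$, then $r(A'\mid B)=r(A'\mid B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $B_0\mapsto r(A\cup B_0)-r(B_0)$ is decreasing with values in $\N$. This gives (i) and reduces (ii) to the evident case of finite $B$. In (iii), replacing $B$ by $B'$ increases neither term on the right of (ii) and preserves their sum.
\end{proof}

Let $r'$ be a rank function on a saturated sublattice $M'\subset M$. We evaluate $r'$ on subsets of cosets of $M'$ by translating them. The rank function on $M$ \emph{induced} from $r'$ is $A\mapsto\sum_{C\in M/M'}r'(A\cap C)$.

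For $w\in N_\R$, the \emph{initial rank function} of $r$ is
\[ r_w(A):=\sum_{c\in\R}r\big(A\cap\{w=c\}\bigm|\{w>c\}\big). \]

\subsection{Counting by increments}\label{increments}
Let $\rho_1,\dots,\rho_m\in N$ span $N_\R$ as a convex cone, and put $\rho(u):=(\pair{\rho_i}{u})_i\in\Z^m$. For $a\in\Z^m$, consider the finite set
\[ E(a):=\{u\in M: a+\rho(u)\in\N^m\}. \]
Note that $E(a)-u=E(a+\rho(u))$. Given an order $\prec$ on $M$, define
\[ \mu(s):=r\big(\{0\}\bigm|E(s)_{\succ0}\big)\qquad(s\in\N^m). \]
By the chain rule,
\begin{equation}\label{greedy}
r(E(a))=\sum_{u\in E(a)}\mu(a+\rho(u)).
\end{equation}
For $e\in\N$, let $s\wedge e$ be the vector with entries $\min(s_i,e)$.

\begin{lemma}[cf.\ {\cite[\S1]{FK}}]\label{dickson}
There is $e\in\N$ such that $\mu(s)=\mu(s\wedge e)$ for all $s$. Moreover, there are integers $c_b$, indexed by $b\in\{0,\dots,e\}^m$, such that
\[ r(E(a))=\sum_bc_b\,\#E(a-b)\qquad\text{for all }a\in\Z^m. \]
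\end{lemma}
\begin{proof}
The function $\mu$ is decreasing and takes finitely many values. By Dickson's lemma, each set $\{\mu\leq j\}$ has finitely many minimal elements. Any $e$ bounding the entries of these elements has the first property. A function on $\N^m$ that depends only on $s\wedge e$ is an integral combination $\sum_bc_b\mathbf 1_{b+\N^m}$ with $b\in\{0,\dots,e\}^m$. Substituting this in \eqref{greedy} gives the formula.
\end{proof}

\subsection{Flattening}
\begin{definition}\label{flatdef}
A rank function $r$ is \emph{$\sigma$-flat} if any two $\sigma$-stable sets $J,J'$ form a modular pair, i.e.,
\[ r(A\mid J\cap J')=r(A\mid J')\qquad\text{for all finite }A\subset J. \]
It is \emph{t-flat} on a fan $\Sigma$ if it is $\sigma$-flat for all $\sigma\in\Sigma$. We denote by $r_\sigma$ the rank function $A\mapsto r(A\mid\fp_\sigma)$ on $M_\sigma$.
\end{definition}

By the chain rule, $r_\sigma(A\mid B)=r(A\mid B\cup\fp_\sigma)$ for $B\subset M_\sigma$.

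\begin{proposition}\label{flatprops}
Assume $r$ is $\sigma$-flat.
\begin{enumerate}
\item $r$ is $\tau$-flat for every cone $\tau\subset\sigma$.
\item $r(A\mid B)=r_\sigma(A)$ whenever $A\subset M_\sigma$ and $\fp_\sigma\subset B\subset\fq_\sigma$.
\item For $w\in\sigma^\circ$, the rank function $r_w$ is induced from $r_\sigma$.
\item If $\tau$ is a face of $\sigma$, then $r_\tau$ is $(\sigma/\tau)$-flat.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $\tau$-stable set is $\sigma$-stable, which gives (i). Taking $J=\sigma^\vee$ and $J'=\fq_\sigma$ gives $r(A\mid\fp_\sigma)=r(A\mid\fq_\sigma)$, hence (ii). For (iii), cut $A\cap\{w=c\}$ along the cosets of $M_\sigma$ and apply the chain rule. By \eqref{sandwich}, (ii) applies to each term after translation. For (iv), if $J,J'\subset M_\tau$ are stable under $\sigma^\vee\cap M_\tau$, then $J\cup\fp_\tau$ and $J'\cup\fp_\tau$ are $\sigma$-stable, and we apply the definition to these two sets.
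\end{proof}

\begin{theorem}\label{flattening}
Every rank function is t-flat on some smooth projective fan.
\end{theorem}

The proof needs a local statement.

\begin{lemma}\label{localflat}
For each order $\prec$ there is a finite set $S_\prec\subset M_{\succ0}$ such that $r$ is $\sigma$-flat whenever $S_\prec\subset\sigma^\vee$.
\end{lemma}
\begin{proof}
Fix any $\rho_1,\dots,\rho_m$ as in \S\ref{increments}, take $e$ from Lemma~\ref{dickson}, and put $S_\prec:=E(e,\dots,e)_{\succ0}$. Assume $S_\prec\subset\sigma^\vee$. Let $J$ be $\sigma$-stable and $E=E(a)$. For $u\in J\cap E$ and $s=a+\rho(u)$ we have
\[ u+E(s\wedge e)_{\succ0}\ \subset\ (J\cap E)_{\succ u}\ \subset\ u+E(s)_{\succ0}. \]
Hence $r(\{u\}\mid(J\cap E)_{\succ u})=\mu(s)$, and
\[ r(J\cap E)=\sum_{u\in J\cap E}\mu(a+\rho(u)). \]
Apply this to $J$, $J'$, $J\cap J'$ and $J\cup J'$, for a second $\sigma$-stable set $J'$. We obtain
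\[ r(J\cap E\mid J\cap J'\cap E)=r(J\cap E\mid J'\cap E). \]
By Lemma~\ref{basic}~(iii), we may replace the first argument by any $A\subset J\cap E$. As the sets $E(a)$ exhaust $M$, the lemma follows from Lemma~\ref{basic}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flattening}]
Identify an order with its set of positive elements. The orders then form a closed, hence compact, subspace of $\{0,1\}^M$. Those for which $S_\prec$ is positive form an open neighbourhood of $\prec$. So there are finitely many sets $S_1,\dots,S_l$ of the form $S_\prec$ such that every order makes one of them positive.

Choose a smooth projective fan $\Sigma$ such that no element of $\bigcup S_j$ changes sign on a cone of $\Sigma$. Let $\sigma\in\Sigma$ be maximal and $w\in\sigma^\circ$. Choose an order whose positive elements lie in $\{w\geq0\}$. Some $S_j$ is positive for this order. Since $w$ is interior to $\sigma$, it follows that $S_j\subset\sigma^\vee$. Now apply Lemma~\ref{localflat} and Proposition~\ref{flatprops}~(i).
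\end{proof}

\section{The class of a rank function}\label{classsection}

\subsection{The rank of a large convex set}
In this subsection, $r$ is t-flat on a smooth projective fan $\Sigma$. We apply \S\ref{increments} to the ray generators $\rho_1,\dots,\rho_m$ of $\Sigma$, fixing an order and integers $c_b$ as in Lemma~\ref{dickson}. We also fix an ample divisor $D_h$.

\begin{theorem}\label{convex}
Let $k$ be sufficiently large, and let $P_b$ be the polytope of the ample divisor $D_{kh-b}$. Then, for every compact convex set $Y\subset M_\R$,
\[ r(P_0+Y)=\sum_bc_b\,\#(P_b+Y). \]
\end{theorem}

We will grow $Y$ from a point and compare the jumps of the two sides. These occur along faces, so we study faces first. For $\sigma\in\Sigma$ put
\[ E_\sigma(a):=\{u\in E(a): a_i+\pair{\rho_i}{u}=0\text{ for all }\rho_i\in\sigma\}. \]
Call $a\in\Z^m$ \emph{$R$-ample} if, for each $u\in E(a)$, the $\rho_i$ with $a_i+\pair{\rho_i}{u}<R$ span a cone of $\Sigma$.

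\begin{lemma}\label{ample}
Given $R$, the following holds for large $k$. If $a\in\Z^m$ and $x\in M_\R$ satisfy $|a_i-kh_i+\pair{\rho_i}{x}|\leq R$ for all $i$, then $a$ is $R$-ample.
\end{lemma}
\begin{proof}
A family of facets of the polytope of $D_h$ has a common point only if its normals span a cone of $\Sigma$. By compactness, there is $\eta>0$ with the following property: if $h_i+\pair{\rho_i}{y}\geq-\eta$ for all $i$, then the $\rho_i$ with $h_i+\pair{\rho_i}{y}<\eta$ span a cone of $\Sigma$. Take $k>2R/\eta$ and $y=(u-x)/k$.
\end{proof}

The next result takes the place of Serre vanishing.

\begin{proposition}\label{faces}
There is $R\geq1$ such that the following hold for every $R$-ample $a$ and every $\sigma\in\Sigma$.
\begin{enumerate}
\item If $u\in E_\sigma(a)$ and $E(a)\setminus E_\sigma(a)\subset B\subset u+\fq_\sigma$, then
\[ r(E_\sigma(a)\mid B)=r_\sigma(E_\sigma(a)). \]
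\item $r_\sigma(E_\sigma(a))=\sum_bc_b\,\#E_\sigma(a-b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{dickson} to each $r_\sigma$ and the restrictions of the $\rho_i$ to $M_\sigma$. We obtain functions $\mu_\sigma$ and a bound $e$, which we may take independent of $\sigma$.

Consider a cone $\tau\in\Sigma$, a face $\sigma$ of $\tau$, and $s'\in\{0,\dots,e\}^m$ with $s'_i=0$ for $\rho_i\in\sigma$. The set
\[ J:=\{v\in M:\pair{\rho_i}{v}\geq-s'_i\text{ for all }\rho_i\in\tau\} \]
contains $E_\sigma(s')$, and both $J$ and $\fp_\sigma$ are $\tau$-stable. Since $r$ is $\tau$-flat, there is a finite set $W\subset J\cap\fp_\sigma$ such that
\begin{equation}\label{witness}
r(A\mid W)=r_\sigma(A)\qquad\text{for all }A\subset E_\sigma(s').
\end{equation}
There are finitely many triples $(\sigma,\tau,s')$. Choose $R\geq1$ such that every $\rho_i$ is at least $-R$ on all of the sets $W$.

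In (i), the inequality $\geq$ holds by Proposition~\ref{flatprops}~(ii). For the opposite inequality we may take $B=E(a)\setminus E_\sigma(a)$. Let $u'\in E_\sigma(a)$, $s=a+\rho(u')$ and $s'=s\wedge e$. The $\rho_i$ with $s_i<R$ span a cone $\tau\supset\sigma$. The set $W$ attached to $(\sigma,\tau,s')$ lies in $E(s)\setminus E_\sigma(s)$: the inequalities for $\rho_i\in\tau$ hold because $W\subset J$, and the others by the choice of $R$. So \eqref{witness} gives
\[ r\big(\{u'\}\bigm|B\cup E_\sigma(a)_{\succ u'}\big)\leq r\big(\{0\}\bigm|W\cup E_\sigma(s')_{\succ0}\big)=\mu_\sigma(s')=\mu_\sigma(s). \]
Summing over $u'$ and using \eqref{greedy} for $r_\sigma$ proves (i).

We prove (ii) for $(R+\dim\sigma)$-ample $a$ by induction on $\dim\sigma$; it then suffices to replace $R$ by $R+n$. For $\sigma=0$ it is Lemma~\ref{dickson}. Otherwise, let $\tau$ be the facet of $\sigma$ that omits a ray $\rho_i$, and let $a'$ be obtained from $a$ by lowering $a_i$ by $1$. Then $a'$ is $(R+\dim\tau)$-ample, and
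\[ E_\tau(a-b)=E_\tau(a'-b)\sqcup E_\sigma(a-b)\qquad\text{for all }b. \]
It therefore suffices to show $r_\tau(E_\sigma(a)\mid E_\tau(a'))=r_\sigma(E_\sigma(a))$. This is trivial if $E_\sigma(a)$ is empty. If $u\in E_\sigma(a)$, it is (i) for $B=E_\tau(a')\cup(u+\fp_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
For $x\in M_\R$ put $a(x):=(\lfloor kh_i-\pair{\rho_i}{x}\rfloor)_i$. Then $(P_b+x)\cap M=E(a(x)-b)$, so the theorem holds when $Y$ is a point. By Lemma~\ref{ample}, we may assume that Proposition~\ref{faces} applies to every $a(x)$.

Let $\sigma\in\Sigma$ and $w\in\sigma^\circ$. If $\pair{\rho_i}{x}\in\Z$ for all $\rho_i\in\sigma$, then $(P_b^w+x)\cap M=E_\sigma(a(x)-b)$. Otherwise, none of the sets $P_b^w+x$ meets $M$. In both cases, Proposition~\ref{faces}~(ii) yields
\begin{equation}\label{facecount}
r_\sigma(P_0^w+x)=\sum_bc_b\,\#(P_b^w+x).
\end{equation}

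Now let $Y$ be nonempty, compact and convex. A slight enlargement of $Y$ changes none of the sets $(P_b+Y)\cap M$. So we may assume $Y$ is a strictly convex body with smooth boundary. Pick an interior point $x_0$ and put $Y_t:=x_0+t(Y-x_0)$ for $0\leq t\leq1$. Both sides of the formula for $Y_t$ are right-continuous step functions of $t$, and they agree at $0$. Their left limits at $t>0$ are obtained by replacing each $P_b+Y_t$ with its interior. It remains to compare the jumps at a fixed $t>0$.

For a unit vector $w\in N_\R$, let $x_w$ be the unique point of $Y_t$ minimising $w$. By smoothness, $w\mapsto x_w$ is injective. If $p+x$ minimises $w$ on $P_b+Y_t$, with $p\in P_b$ and $x\in Y_t$, then $p\in P_b^w$ and $x=x_w$. This has two consequences.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The boundary of $P_b+Y_t$ is the disjoint union of the sets $P_b^w+x_w$.
\item The polytope $P_0+x_w$ meets the boundary of $P_0+Y_t$ exactly in $P_0^w+x_w$.
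\end{enumerate}
By (a), the right side jumps by $\sum_w\sum_bc_b\,\#(P_b^w+x_w)$.

Enumerate the finitely many nonempty sets $F_w:=(P_0^w+x_w)\cap M$. By (a) and the chain rule, the left side jumps by $\sum_wr(F_w\mid B_w)$. Here $B_w$ consists of the interior lattice points of $P_0+Y_t$ and the sets $F_{w'}$ preceding $F_w$. Let $w\in\sigma^\circ$ and $u\in F_w$. By (b), $B_w$ contains $E(a(x_w))\setminus F_w$. It is contained in $u+\{w>0\}$, hence in $u+\fq_\sigma$. So Proposition~\ref{faces}~(i) gives $r(F_w\mid B_w)=r_\sigma(F_w)$. Summing \eqref{facecount} with $x=x_w$ over all unit vectors $w$, we see that the jumps agree.
\end{proof}

\subsection{The class and its restrictions}
\begin{corollary}\label{class}
Let $r$ be a rank function. There is a unique $[r]\in K_\infty(M)$ such that, for some lattice polytope $P_0$ and all lattice polytopes $Q$,
\begin{equation}\label{regular}
r(P_0+Q)=\chi\big([r]\cdot\cO(P_0+Q)\big).
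\end{equation}
If $r$ is t-flat on a smooth projective fan $\Sigma$, then $[r]$ is represented by the unique $\xi\in K(X_\Sigma)$ for which the numbers \eqref{determined} are $r(E(kh+a))$.
\end{corollary}
\begin{proof}
A fan $\Sigma$ as in the statement exists by Theorem~\ref{flattening}. Put $\xi:=\sum_bc_b[\cO(-D_b)]$. By Lemma~\ref{dickson} it has the stated numbers \eqref{determined}. It satisfies \eqref{regular} by Theorem~\ref{convex}, since $\#(P_b+Q)=\chi(\cO(-D_b)\cdot\cO(P_0+Q))$.

Suppose two classes satisfy \eqref{regular}, with polytopes $P_0$ and $P_0'$. Choose a smooth projective fan on which both classes and both polytopes are defined. For large $k$, the polytope of $D_{kh+a}$ has the form $P_0+P_0'+Q$. So the classes have the same numbers \eqref{determined}.
\end{proof}

We write $\chi_r(Q):=\chi([r]\cdot\cO(Q))$, and call $P_0$ \emph{regular for $r$} if \eqref{regular} holds for all $Q$. Note that $\chi_r(jP+Q)$ is a polynomial in $j\geq0$, for any lattice polytopes $P$ and $Q$.

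\begin{lemma}\label{induced}
Let $r$ be induced from a rank function $r'$ on $M'\subset M$. Then some lattice polytope of full dimension in $M'_\R$ is regular for $r$, and $\chi([r])=\chi([r'])$.
\end{lemma}
\begin{proof}
Take $c_b$ and $P_b\subset M'_\R$ from Theorem~\ref{convex} for $r'$. Let $Q\subset M_\R$ be a lattice polytope. For $u\in M$, the slice of $P_b+Q$ by $u+M'_\R$ is $P_b+(Q\cap(u+M'_\R))$. Applying Theorem~\ref{convex} to each slice gives $r(P_0+Q)=\sum_bc_b\,\#(P_b+Q)$. Thus \eqref{regular} holds with the class $\sum_bc_b[\cO(P_b)][\cO(P_0)]^{-1}$, and $P_0$ is regular for $r$. The polynomials $\chi_r(jP_0)$ and $\chi_{r'}(jP_0)$ agree for $j\geq1$, hence for $j=0$.
\end{proof}

\begin{proposition}\label{restriction}
Let $r$ be t-flat on a smooth projective fan $\Sigma$, and let $\xi\in K(X_\Sigma)$ represent $[r]$. For $\sigma\in\Sigma$, the class $[r_\sigma]$ is represented by $\xi|_{V(\sigma)}$. For $w\in\sigma^\circ$, we have $\chi([r_w])=\chi(\xi|_{V(\sigma)})$.
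\end{proposition}
\begin{proof}
By Proposition~\ref{flatprops}~(iv), $r_\sigma$ is t-flat on the fan of $V(\sigma)$. If $D_a$ is ample, then $E_\sigma(a)$ is, up to translation, the set of lattice points of the polytope of $\cO(D_a)|_{V(\sigma)}$. So Lemma~\ref{ample} and Proposition~\ref{faces}~(ii) give
\[ r_\sigma(E_\sigma(kh+a))=\chi\big((\xi\cdot\cO(D_{kh+a}))|_{V(\sigma)}\big) \]
for any $a$ and large $k$. Every line bundle on $V(\sigma)$ extends to $X_\Sigma$, so the first assertion follows from Corollary~\ref{class}. The second follows from Proposition~\ref{flatprops}~(iii) and Lemma~\ref{induced}.
\end{proof}

\section{Tropical ideals}\label{tropicalsection}

\subsection{$K$-balancing}
A tropical polynomial on $M$ is a family $f=(f_u)_{u\in M}$ in $\R\cup\{\infty\}$ whose support $\{u:f_u\neq\infty\}$ is finite. It defines a function $f(w):=\min_u(f_u+\pair{w}{u})$ on $N_\R$. If the support is nonempty, we write $\ini_wf\subset M$ for the set where the minimum is attained. More generally, for a real function $t$ on the support, $\ini^tf$ is the set where $f_u-t(u)$ is minimal.

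A \emph{tropical ideal} is an ideal $I$ in the semiring of tropical polynomials that satisfies the following elimination axiom. If $f,g\in I$ and $f_u=g_u\neq\infty$, then there is $f'\in I$ with $f'_u=\infty$ and $f'_v\geq\min(f_v,g_v)$ for all $v$, with equality whenever $f_v\neq g_v$.

We use three standard facts; see \cite{DW}, \cite[\S\S2, 3, 5]{MR1} and \cite[\S2]{MR2}. A \emph{cycle} of a matroid is a finite nonempty union of circuits. Fix a basis of $M$, and let $\Delta_d$ be the set of lattice points of $d$ times the standard simplex.
\begin{enumerate}[label=\normalfont(T\arabic*)]
\item The nonempty supports of elements of $I$ are the cycles of a matroid on $M$. For $w\in N_\R$, the finite unions of sets $\ini_wf$ with $f\in I$ are likewise the cycles of a matroid, that of the \emph{initial ideal} $\ini_wI$.
\item Let $E\subset M$ be finite, and let $I|_E$ consist of the elements of $I$ with nonempty support contained in $E$. Up to adding constants, $I|_E$ has finitely many elements of minimal support, and each of its elements is a tropical sum of such. For any $t:E\to\R$, the sets $\ini^tf$ with $f\in I|_E$ are the cycles of a matroid on $E$ whose rank is that of $E$ in the matroid of $I$.
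\item There is a finite polyhedral decomposition of $N_\R$ with rational slopes, the \emph{Gr\"obner complex}, such that for every $d$ the family $\{\ini_wf:f\in I|_{\Delta_d}\}$ depends only on the open cell containing $w$.
\end{enumerate}
Let $r_I$ and $r^w$ be the rank functions of the two matroids in (T1). The variety of $I$ is $V(I)=\{w:r^w\neq0\}$. For a polyhedron $\gamma\subset N_\R$ with rational slopes, let $M_\gamma\subset M$ consist of the elements that are constant on $\gamma$.

\begin{definition}
We put $[I]:=[r_I]$, $[\ini_wI]:=[r^w]$ and $\kappa_I(w):=\chi([\ini_wI])$.
\end{definition}

By (T3), $\kappa_I$ is constant on the open cells of the Gr\"obner complex. The next lemma is part of the Gr\"obner theory of \cite[\S2]{MR2}; we include the argument for convenience.

\begin{lemma}\label{iterate}
For $w,v\in N_\R$ and small $\eta>0$, we have $r^{w+\eta v}=(r^w)_v$. If $\gamma$ is a cell of the Gr\"obner complex and $w\in\gamma^\circ$, then $r^w$ is induced from its restriction to $M_\gamma$.
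\end{lemma}
\begin{proof}
A set is dependent for $(r^w)_v$ if and only if it contains the $v$-minimal part of a cycle of $r^w$. It suffices to use the cycles $\ini_wf$ with $f$ of minimal support. For the finitely many such $f$ supported in $\Delta_d$, this $v$-minimal part is $\ini_{w+\eta v}f$ once $\eta$ is small. By (T3), the resulting dependent sets do not change as long as $w+\eta v$ stays in one open cell. Every finite set has a translate in some $\Delta_d$, so the first assertion follows. If $v$ is parallel to $\gamma$, we get $r^w=(r^w)_v$. Hence every circuit of $r^w$ lies in a coset of $M_\gamma$.
\end{proof}

Following \cite{KHR} (see also \cite{Shah}), a function $\kappa:N_\R\to\Z$ that is constant on the open cells of a finite polyhedral decomposition is called \emph{$K$-balanced} if it comes locally from $K$-theory. That is, for each $w$ there are a smooth projective fan $\Sigma$ and a class $\xi\in K(X_\Sigma)$ such that
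\begin{equation}\label{Kbalanced}
\kappa(w+\eta v)=\chi(\xi|_{V(\sigma)})\qquad(\sigma\in\Sigma,\ v\in\sigma^\circ,\ \eta>0\text{ small}).
\end{equation}

\begin{theorem}\label{balanced}
For any tropical ideal $I$, the function $\kappa_I$ is $K$-balanced, and its germ at $w$ determines $[\ini_wI]$. It vanishes outside $V(I)$. On the interior of a maximal cell of $V(I)$, it is the multiplicity of \cite[Definition 6.3]{MR2}.
\end{theorem}
\begin{proof}
Choose a smooth projective fan on which $r^w$ is t-flat, and let $\xi$ represent $[r^w]$ on it. Then \eqref{Kbalanced} follows from Lemma~\ref{iterate} and Proposition~\ref{restriction}. These numbers determine $\xi$ (\S\ref{conventions}). Outside $V(I)$ we have $r^w=0$.

Let $\gamma$ be a maximal cell of $V(I)$, $w\in\gamma^\circ$, and $r'$ the restriction of $r^w$ to $M_\gamma$. By Lemma~\ref{iterate}, $r'_v=0$ for all $v\neq0$. By Proposition~\ref{restriction}, $[r']$ restricts to zero on each boundary divisor, so it is fixed by multiplication by line bundles. Thus $r'(P)=\chi([r'])$ for all large $P$, and this is $\kappa_I(w)$ by Lemma~\ref{induced}. The eventual value of $r'$ is, by definition, the multiplicity.
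\end{proof}

\subsection{Subschemes of a torus}
Let $Z\subset\Spec\Bbbk[M]$ be a closed subscheme and $I$ its tropical ideal for the trivial valuation. Then $r_I=r_Z$ (Example~\ref{examples}) and $r^w=(r_Z)_w$. The closure $\overline Z\subset X_\Sigma$ has coordinate ring $\langle\sigma^\vee\rangle$ on the affine chart of $\sigma$.

A $\Bbbk[\sigma^\vee]$-module $L$ is called \emph{$\sigma^\vee$-flat} if $(J)\otimes_{\Bbbk[\sigma^\vee]}L\to L$ is injective for every ideal $J$ of the monoid $\sigma^\vee$. We need two facts about this notion.
\begin{enumerate}[label=\normalfont(F\arabic*)]
\item $\overline Z$ is algebraically transverse if and only if $\langle\sigma^\vee\rangle$ is $\sigma^\vee$-flat for all $\sigma\in\Sigma$. Indeed, flatness over the Artin fan is log flatness over $\Bbbk$ \cite{Olsson}, which is equivalent to flatness over the monoids of charts \cite[Propositions 3.1.5 and 3.2.1]{Lodh}.
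\item Let $L$ be $\sigma^\vee$-flat and let $\tau\subset\sigma$ be a cone. Then $L\otimes\Bbbk[\tau^\vee]$ is $\tau^\vee$-flat, and $\Tor_i^{\Bbbk[\sigma^\vee]}(L,\Bbbk[\tau^\vee]/(J))=0$ for $i>0$ and every ideal $J\subset\tau^\vee$, possibly empty \cite[Propositions 2.2.5 and 2.2.6]{Lodh}.
\end{enumerate}

\begin{theorem}\label{comparison}
The closure $\overline Z\subset X_\Sigma$ is algebraically transverse if and only if $r_I$ is t-flat on $\Sigma$. In that case,
\[ \chi(\cO_{\overline Z\cap V(\sigma)})=\kappa_I(w)\qquad(\sigma\in\Sigma,\ w\in\sigma^\circ), \]
and $[I]=[\cO_{\overline Z}]$ if $\Sigma$ is smooth and projective. In particular, $I$ determines the $K$-tropicalisation of $Z$.
\end{theorem}
\begin{proof}
By Example~\ref{examples}, $r_Z$ is $\sigma$-flat if and only if
\begin{equation}\label{distributive}
\langle J\rangle\cap\langle J'\rangle=\langle J\cap J'\rangle
\end{equation}
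for all $\sigma$-stable $J,J'$. It suffices to test finitely generated $J,J'$, and after a translation these are ideals of $\sigma^\vee$.

Put $L=\langle\sigma^\vee\rangle$, and call an ideal $J$ \emph{good} if $(J)\otimes L\to L$ is injective. Principal ideals are good, because characters are invertible on $Z$. Suppose $J$ and $J'$ are good. Tensoring the exact sequence
\[ 0\to(J\cap J')\to(J)\oplus(J')\to(J\cup J')\to0 \]
with $L$ identifies the kernel of $(J\cup J')\otimes L\to L$ with $(\langle J\rangle\cap\langle J'\rangle)/\langle J\cap J'\rangle$. By induction on the number of generators, all ideals are good if and only if \eqref{distributive} always holds. With (F1), this proves the first assertion.

Assume $\overline Z$ is transverse, and first let $\Sigma$ be smooth and projective. Sections of line bundles on $\overline Z$ are determined by their restrictions to $Z$. So $r_Z(E(a))$ is the rank of $H^0(X_\Sigma,\cO(D_a))\to H^0(\overline Z,\cO(D_a))$. By Serre vanishing, $r_Z(E(kh+a))=\chi(\cO_{\overline Z}(D_{kh+a}))$ for large $k$. Hence $[I]=[\cO_{\overline Z}]$ by Corollary~\ref{class}. By (F2), this class restricts to $[\cO_{\overline Z\cap V(\sigma)}]$ on $V(\sigma)$, and Proposition~\ref{restriction} gives the formula.

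For general $\Sigma$, take a smooth projective refinement $\pi:X_{\Sigma'}\to X_\Sigma$, and a cone $\sigma'\subset\sigma$ of $\Sigma'$ of the same dimension as $\sigma$. By (F2), $L\pi^*\cO_{\overline Z}$ is the structure sheaf of the closure $\overline Z{}'\subset X_{\Sigma'}$. Since $R\pi_*\cO_{V(\sigma')}=\cO_{V(\sigma)}$, the projection formula and (F2) give $\chi(\cO_{\overline Z{}'\cap V(\sigma')})=\chi(\cO_{\overline Z\cap V(\sigma)})$. Finally, $\kappa_I$ is constant on $\sigma^\circ$ by Proposition~\ref{flatprops}~(iii).
\end{proof}

\begin{remark}\label{valued}
Let $Z$ be defined over a valued field, with tropical ideal $I$, and let $w$ have coordinates in the value group. Then $r^w$ is the rank function of the initial degeneration $\ini_wZ$, since both matroids are given by the supports of initial forms. So Theorem~\ref{comparison} shows that $I$ determines the $K$-tropicalisation of every $\ini_wZ$, and that $\kappa_I(w)$ is the Euler characteristic of any transverse compactification of $\ini_wZ$.
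\end{remark}

\subsection{The degeneration formula}
Let $\chi_{\mathrm b}$ be the additive function on polyhedral subsets of $N_\R$ that equals $1$ on every nonempty closed polyhedron. It is the compactly supported Euler characteristic of the intersection with a large closed cube. If a polyhedron $\gamma$ contains no line, then $\chi_{\mathrm b}(\gamma^\circ)$ is $(-1)^{\dim\gamma}$ for $\gamma$ bounded and $0$ otherwise.

\begin{theorem}\label{degeneration}
For any tropical ideal $I$ and lattice polytope $Q$,
\[ \chi\big([I]\cdot\cO(Q)\big)=\int_{N_\R}\chi\big([\ini_wI]\cdot\cO(Q^w)\big)\,d\chi_{\mathrm b}(w). \]
In particular, $\chi([I])=\int\kappa_I\,d\chi_{\mathrm b}$, and $\kappa_I$ determines $[I]$.
\end{theorem}

We begin by lifting circuits of initial ideals.

\begin{lemma}\label{lift}
Let $\theta$ be a maximal cell of the Gr\"obner complex, $w_0\in\theta$, and $C$ a circuit of $r^{w_0}$. There is $f\in I$ such that $\ini_{w_0}f=C$ and
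\[ f(w)=\min_{v\in C}\pair{w-w_0}{v}\qquad\text{for all }w\in\theta. \]
\end{lemma}
\begin{proof}
Choose $f\in I$ with $\ini_{w_0}f=C$ and $f(w_0)=0$. After a translation, we may assume $f\in I|_{\Delta_d}$. For general $w\in\theta^\circ$, each element of $I|_{\Delta_d}$ of minimal support has a single initial term. By (T2) and (T3), there is therefore a set $B\subset\Delta_d$ of cardinality $r_I(\Delta_d)$ such that $\ini_wg\cap B=\emptyset$ for all $g\in I|_{\Delta_d}$ and all $w\in\theta^\circ$.

In particular, $B$ is a basis of $\Delta_d$ for $r_I$. So for $u\in\Delta_d\setminus B$ there is $g\in I$ with nonempty support in $B\cup\{u\}$. It satisfies $g(w)=g_u+\pair{w}{u}$ on $\theta^\circ$, hence on $\theta$.

Suppose $u\notin B\cup C$ lies in the support of $f$. Normalise $g$ so that $g_u=f_u$; then $g(w_0)>0$. Eliminating $u$ from $f$ and $g$ preserves $\ini_{w_0}f$ and the coefficients on $C$, and adds nothing to the support outside $B$. After finitely many steps, $f$ is supported in $B\cup C$. Then $\ini_wf\subset C$ for $w\in\theta^\circ$, and the formula follows on $\theta$ by continuity.
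\end{proof}

Let $\psi:N_\R\to\R$ be a minimum of finitely many affine functions with slopes in $M$, and let $\Gamma$ be the complex of its domains of linearity. For each $\gamma\in\Gamma$ fix $w_\gamma\in\gamma^\circ$, and let $P_\gamma$ be the convex hull of the slopes of $\psi$ on the maximal cells containing $\gamma$. The $P_\gamma$ form the dual subdivision of a lattice polytope $P$. The polytope $P_\gamma$ spans a translate of $(M_\gamma)_\R$, and its faces are the $P_\delta$ with $\delta\supset\gamma$.

\begin{proposition}\label{gluing}
If $\Gamma$ refines the Gr\"obner complex, then, for large $k$,
\[ r_I(kP)=\sum_{\gamma\in\Gamma}\chi_{\mathrm b}(\gamma^\circ)\,r^{w_\gamma}(kP_\gamma). \]
\end{proposition}
\begin{proof}
Fix an order on $M$. For $\delta\in\Gamma$, let $B_\delta$ consist of the points of $kP_\delta^\circ\cap M$ that are not spanned, for $r^{w_\delta}$, by the larger points of that set. It is independent for $r^{w_\delta}$. Put $B:=\bigsqcup_\delta B_\delta$. We will show
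\begin{equation}\label{bases}
r_I(kP)=\sum_\delta|B_\delta|,\qquad r^{w_\gamma}(kP_\gamma)=\sum_{\delta\supset\gamma}|B_\delta|.
\end{equation}
This suffices, since $\sum_{\gamma\subset\delta}\chi_{\mathrm b}(\gamma^\circ)=\chi_{\mathrm b}(\delta)=1$.

For $u\in kP\cap M$ put $t(u):=\sup_w(k\psi(w)-\pair{w}{u})$ and $\ell_u(w):=t(u)+\pair{w}{u}$. Then $\ell_u\geq k\psi$, and for $u\in kP_\delta^\circ$ equality holds exactly on $\delta$. Let $\mathcal M$ be the matroid on $kP\cap M$ whose cycles are the sets $\ini^tf$. By (T2), it has rank $r_I(kP)$. So \eqref{bases} will follow if $B$ is a basis of $\mathcal M$ and $B\cap kP_\gamma$ is a basis of $kP_\gamma\cap M$ for $r^{w_\gamma}$.

\emph{Independence.} Suppose $B$ contains a cycle $A=\ini^tf$ of $\mathcal M$. Choose $\delta$ with $P_\delta$ minimal such that $A$ meets $kP_\delta$. Then $\ini_{w_\delta}f=A\cap kP_\delta\subset B_\delta$, which is impossible. If $B\cap kP_\gamma$ contains a set $A=\ini_{w_\gamma}f$, choose $\delta\supset\gamma$ in the same way. Then $\ini_wf=A\cap kP_\delta\subset B_\delta$ for $w\in\delta^\circ$ close to $w_\gamma$, which is again impossible.

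\emph{Lifting.} Apply Lemma~\ref{dickson} to the restriction of $r^{w_\delta}$ to $M_\delta$ and the facet normals of $P_\delta$. It shows that each lattice point $u\in kP_\delta^\circ\setminus B_\delta$ is the least element of a circuit $u+C\subset kP_\delta^\circ$ of $r^{w_\delta}$, where $C\subset M_\delta$ belongs to a finite list independent of $k$.

For each $C$ in the list and each cell $\varepsilon\supset\delta$ of $\Gamma$, Lemma~\ref{lift} provides $f\in I$ with $\ini_{w_\delta}f=C$ that agrees with $\min_{v\in C}\pair{w-w_\delta}{v}$ on $\varepsilon$. These finitely many functions are Lipschitz. So there is $\Lambda$, independent of $k$, such that each of them satisfies
\begin{equation}\label{lipschitz}
f(w)\geq\min_{v\in C}\pair{w-w_\delta}{v}-\Lambda\dist(w,\varepsilon)\qquad(w\in N_\R).
\end{equation}

We must choose $\varepsilon$ according to the position of $u$. For $y\in P_\delta$ put
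\[ g_y(w):=\psi(w_\delta)+\pair{w-w_\delta}{y}-\psi(w). \]
This function is nonnegative, convex and piecewise affine in $w$, and it is affine in $y$. If $y\in P_\varepsilon^\circ$, then its zero set is $\varepsilon$, so $g_y\geq\lambda_y\dist(\cdot,\varepsilon)$ for some $\lambda_y>0$. For $y'\in P_\delta$ near $y$ we have $2y'-y\in P_\delta$, hence $g_{y'}\geq g_y/2$. By Lebesgue's covering lemma, there is $\lambda>0$ such that every subset of $P_\delta$ of sufficiently small diameter admits a cell $\varepsilon\supset\delta$ with $g_{y'}\geq\lambda\dist(\cdot,\varepsilon)$ for all its points $y'$.

For large $k$, this applies to the set $(u+C)/k$. Take the corresponding $\varepsilon$ and $f$. Since $\ell_{u+v}-k\psi=kg_{(u+v)/k}$, we get $\ell_{u+v}-k\psi\geq2\Lambda\dist(\cdot,\varepsilon)$ for $v\in C$, once $k\lambda\geq2\Lambda$. Let $f^u\in I$ be the product of $f$ with the tropical monomial $\ell_u$. By \eqref{lipschitz},
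\[ f^u-k\psi\geq\tfrac12\min_{v\in C}(\ell_{u+v}-k\psi). \]
As $f$ vanishes on $\delta$, we conclude that $f^u\geq k\psi$, with equality exactly on $\delta$.

\emph{Spanning.} It follows that $f^u$ is supported in $kP$ and that $f^u_v\geq t(v)$ for all $v\in kP\cap M$, with equality on $u+C$. If equality holds at $v\in kP_{\delta'}^\circ$, then $f^u=k\psi$ on $\delta'$, so $\delta'\subset\delta$. If moreover $\delta'=\delta$, then $v\in\ini_{w_\delta}f^u=u+C$. Thus the cycle $\ini^tf^u$ consists of $u$, larger points of $kP_\delta^\circ$, and points of open cells of higher dimension. By descending induction, first on $\dim P_\delta$ and then on $u$, the set $B$ spans $\mathcal M$. For $\gamma\subset\delta$ we have $\ini_{w_\gamma}f^u=\ini^tf^u\cap kP_\gamma$. So the same induction shows that $B\cap kP_\gamma$ spans $kP_\gamma\cap M$ for $r^{w_\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degeneration}]
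Choose a lattice polytope $Q_\infty$ that is regular for $r_I$. For each cell $\theta$ of the Gr\"obner complex, choose $w_\theta\in\theta^\circ$ and a lattice polytope $Q_\theta$ of full dimension in $(M_\theta)_\R$ that is regular for $r^{w_\theta}$ (Lemmas~\ref{induced} and~\ref{iterate}). Put
\[ \psi(w):=h_Q(w)+h_{Q_\infty}(w)+\sum_\theta h_{Q_\theta}(w-w_\theta). \]
This function bends along every wall of the Gr\"obner complex, so $\Gamma$ refines that complex. The polytope $P$ has $Q_\infty$ as a Minkowski summand. If $\gamma^\circ\subset\theta^\circ$, then $P_\gamma$ has $Q_\theta$ as a summand. In both cases the complementary summand is a lattice polytope.

For $j\geq1$, the function $j\psi+h_Q$ has the same complex $\Gamma$, with polytopes $jP+Q$ and $jP_\gamma+Q^{w_\gamma}$. By Proposition~\ref{gluing} and regularity,
\[ \chi_{r_I}\big(k(jP+Q)\big)=\sum_{\gamma\in\Gamma}\chi_{\mathrm b}(\gamma^\circ)\,\chi_{r^{w_\gamma}}\big(k(jP_\gamma+Q^{w_\gamma})\big) \]
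for large $k$. Both sides are polynomials in $k$, so we may set $k=1$. They are then polynomials in $j$, and setting $j=0$ gives the formula. The last assertion follows from Theorem~\ref{balanced} and \eqref{determined}.
\end{proof}

\begin{example}
Let $I$ come from a hypersurface over a valued field, with $n$-dimensional Newton polytope $Q$. For any polytope $Y$ we have $r_I(Y)=\#Y-|\{u\in M:u+Q\subset Y\}|$, so $[I]=1-[\cO(Q)]^{-1}$. Let $Q_w$ be the cell dual to $w$ in the Newton subdivision. Ehrhart reciprocity gives
\[ \kappa_I(w)=1-(-1)^{\dim Q_w}\#Q_w^\circ. \]
The integral in Theorem~\ref{degeneration} runs over the interior cells of the subdivision and equals $1-(-1)^n\#Q^\circ$, the classical value of the Euler characteristic.
\end{example}

\end{document}
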